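\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L_\lambda}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\res}{res}

\begin{document}

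\title[Depth two gradings and duality]{Gradings of depth two and duality for branching of Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a Discrete Series of a semisimple Lie group $G$ with admissible restriction to a symmetric subgroup $H$. The duality theorem of {\O}rsted and Vargas expresses this restriction through the associated subgroup $H_0$ and its maximal compact subgroup. We give a short proof of the full theorem, including its explicit isomorphism. The proof uses no classification and assumes no branching result for $H$. We show that admissibility produces a grading of depth two. For such a grading, Blattner's formula reduces the theorem to the identity $S(\fa\oplus\fb)=S(\fa)\otimes S(\fb)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple Lie group, $H$ a symmetric subgroup, and $\pi$ a Discrete Series of $G$. When the restriction of $\pi$ to $H$ is admissible, a situation studied systematically by Kobayashi \cite{Ko1,Ko3}, the branching problem asks for a list of finite multiplicities and for the corresponding intertwining maps. Gross and Wallach \cite{GW} computed the multiplicities by passing to another real form of $G$. {\O}rsted and Speh \cite{OS} proposed to use instead the associated subgroup $H_0$, which shares a maximal compact subgroup $L$ with $H$. Building on \cite{Va}, {\O}rsted and Vargas \cite[Theorem 3.1]{OV} constructed an explicit isomorphism
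\begin{equation*}
\Hom_H(V_\mu^H,\pi)\ \cong\ \Hom_L\bigl(Z,\mathbf H^2(H_0,\tau)\bigr).\tag{$\ddag$}
\end{equation*}
Here $V_\mu^H$ is a Discrete Series of $H$ with lowest $L$-type $Z$, and $\tau$ is the lowest $K$-type of $\pi$. The space $\mathbf H^2(H_0,\tau)$ is the sum of the Discrete Series of $H_0$ whose lowest $L$-types are the constituents of $\tau$. This result, recalled as Theorem~\ref{thm:main}, underlies their later study of symmetry breaking operators \cite{OV2,OV3}.

The proof in \cite{OV} combines the multiplicity formulas of Duflo--Vargas, Heckman and Blattner with the theorem that all $H$-factors lie in one Weyl chamber. It then needs a shift of parameters, which is justified case by case from the tables of admissible restrictions. In this note we give a direct and uniform proof.

The idea is the following. Apart from trivial cases, admissibility gives a grading $\fg=\fg(-2)+\dots+\fg(2)$ with $\fg(2)\subset\fl$. Its piece of degree one is $\fa\oplus\fb$, with $\fa\subset\fh$ and $\fb\subset\fh_0$. Let $F$ be the space of $\fg(2)$-invariants in $\tau$. By Blattner's formula, the space of $\fg(2)$-invariants in $\pi$ is
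\[
F\otimes S(\fb)\otimes S(\fa).
\]
The same formula applies to $H$ and to $H_0$. For $H$, it says that the factor $S(\fa)$ builds a Discrete Series over each constituent of $F\otimes S(\fb)$. So $F\otimes S(\fb)$ lists the lowest $L$-types of the $H$-factors of $\pi$. For $H_0$, it says that $F\otimes S(\fb)$ lists all the $L$-types of $\mathbf H^2(H_0,\tau)$. Comparing the two lists gives $(\ddag)$.

Besides the parametrization and the realization of Discrete Series, which are needed to state the theorem, we quote two results: Blattner's formula and the description of the associated variety of a Discrete Series. Both concern a single group.

Section~\ref{sec:prelim} states these facts and draws some elementary consequences. In Section~\ref{sec:duality} we state the theorem, derive it from Proposition~\ref{prop:main}, and discuss earlier work. Section~\ref{sec:proof} proves that proposition, and Section~\ref{sec:ex} contains two examples.

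\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $G$ is a connected semisimple matrix Lie group with a compact Cartan subgroup, $\sigma$ is an involution of $G$, and $\theta$ is a Cartan involution commuting with $\sigma$. We put
\[
K=G^\theta,\quad H=(G^\sigma)_0,\quad H_0=(G^{\sigma\theta})_0,\quad L=H\cap K=H_0\cap K.
\]
German letters denote complexified Lie algebras, and $\kappa$ is the Killing form of $\fg$. The words \emph{real} and \emph{conjugate} refer to the Lie algebra of $G$. We write $\fg=\fk+\fp$ and $\fk=\fl+\fs$, where $\fs$ is the $(-1)$-eigenspace of $\sigma$ in $\fk$.

The $Y$-isotypic component of $X$ is denoted by $X[Y]$. A unitary representation is \emph{admissible} for a subgroup if it is a Hilbert sum of irreducible representations of that subgroup, each with finite multiplicity.

\subsection{Discrete Series and Blattner's formula}
Let $R$ be one of $G,H,H_0$, and let $C=R\cap K$. A \emph{Discrete Series} of $R$ is an irreducible subrepresentation of $L^2(R)$; we allow $R$ to be compact. By Harish-Chandra \cite{HC}, these exist if and only if a maximal torus of $C$ is a Cartan subgroup of $R$.

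In that case fix such a torus and a positive system $\Delta$ of compact roots, with half sum $\rho_c$. The inner product on weights is the one induced by $\kappa$. A regular weight $\mu$ determines a positive system $\Psi_\mu$, with half sum $\rho=\rho_c+\rho_n$. The Discrete Series $V_\mu^R$ correspond bijectively to the regular $\Delta$-dominant $\mu$ for which $\mu+\rho$ lifts to a character of the torus. The \emph{lowest $C$-type} $Z_\mu$ of $V_\mu^R$ has highest weight $\mu+\rho_n-\rho_c$ and multiplicity one.

Blattner's formula \cite{HS} states that the $C$-type of highest weight $\xi$ occurs in $V_\mu^R$ with multiplicity
\begin{equation}\label{eq:blattner}
\sum_{w\in \cW_C}\epsilon(w)\,Q\bigl(w(\xi+\rho_c)-\mu-\rho_n\bigr).
\end{equation}
Here $\cW_C$ is the Weyl group of $C$, and $Q(\gamma)$ counts the expressions of $\gamma$ as a sum of noncompact roots in $\Psi_\mu$. A compact central torus in $R$ does not affect these statements.

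\begin{lem}\label{lem:types}
{\rm a)} A given $C$-type occurs in only finitely many Discrete Series.

{\rm b)} If $Z_\mu$ occurs in $V_{\mu'}^R$ and $\mu'\ne\mu$, then $|\mu'|<|\mu|$. In particular, inequivalent Discrete Series have inequivalent lowest types.

{\rm c)} Two Hilbert sums of Discrete Series are equivalent if every $C$-type has the same finite multiplicity in both.
\end{lem}

\begin{proof}
The difference $(\xi+\rho_c)-w(\xi+\rho_c)$ is a sum of roots in $\Delta$. So by \eqref{eq:blattner}, if $\xi$ occurs in $V_{\mu'}^R$, then
\[
\xi+\rho_c=\mu'+\rho_n'+B,\qquad B\text{ a sum of roots in }\Psi_{\mu'}.
\]
Hence $|\mu'|\le|\xi+\rho_c|$, and a) follows because the parameters lie in a translate of a lattice.

For b), take $\xi+\rho_c=\mu+\rho_n$. Since $\rho_n'-\rho_n$ is the sum of the roots in $\Psi_{\mu'}\setminus\Psi_\mu$, we see that $\mu-\mu'$ is a nonzero sum of roots in $\Psi_{\mu'}$. Thus $|\mu|>|\mu'|$.

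For c), suppose the sums are inequivalent, and take a shortest $\mu$ for which $V_\mu^R$ has different multiplicities in them. By b), $Z_\mu$ then has different multiplicities too.
\end{proof}

\subsection{Realization by sections}\label{sub:real}
Let $(\zeta,Z)$ be the lowest $C$-type of $V_\mu^R$. Let $L^2(R\times_\zeta Z)$ be the space of square integrable $f:R\to Z$ with $f(gc)=\zeta(c)^{-1}f(g)$ for $c\in C$. As in \cite[Section 2]{OV}, $H^2(R,\zeta)$ denotes the eigenspace of the Casimir operator in this space for the eigenvalue $|\mu|^2-|\rho|^2$. Under left translation it is a model of $V_\mu^R$ \cite{HP,AS}. It consists of smooth functions, and point evaluations are continuous.

Let $k_z\in H^2(R,\zeta)$ represent the functional $f\mapsto(f(e),z)$. Then $z\mapsto k_z$ is a nonzero $C$-map, so it identifies $Z$ with the lowest type of $H^2(R,\zeta)$. Let $P_Z$ be the orthogonal projector onto the lowest type. Since $(f(g),z)=(g^{-1}f,k_z)$, we have $f(g)=c_0\,P_Z(g^{-1}f)$ with a constant $c_0\ne0$. Consequently, for any model $N$ of $V_\mu^R$, the map
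\begin{equation}\label{eq:coef}
N\longrightarrow H^2(R,\zeta),\qquad v\longmapsto\bigl(g\mapsto P_Z(g^{-1}v)\bigr),
\end{equation}
is a nonzero multiple of a unitary equivalence.

We now fix a Discrete Series $\pi_\lambda$ of $G$ with lowest $K$-type $(\tau,W)$. It acts on $V=H^2(G,\tau)$, and we regard $W$ as a subspace of $V$.

\subsection{The associated variety}\label{sub:av}
Let $\fp^-$ be the sum of the root spaces of the noncompact roots in $-\Psi_\lambda$, and identify $\fg^\star$ with $\fg$ by $\kappa$. The associated variety of $\pi_\lambda$ is $\Ad(K_{\mathbb C})\fp^-$ \cite{Ya}. We need only this consequence:
\begin{quote}
\emph{If $u\in\cU(\fg)$ annihilates $W$, then the principal symbol of $u$ vanishes on $\Ad(k)\fp^-$ for every $k\in K$.}
\end{quote}
Indeed, filter the $K$-finite vectors by the spaces $\cU_n(\fg)W$. The graded module is generated by $W$ over the commutative algebra $S(\fg)$, so the symbol of $u$ annihilates it. The symbol therefore vanishes on its support, which is the associated variety.

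\subsection{Admissibility}
\begin{lem}\label{lem:adm}
If $V$ is $H$-admissible, then it is $L$-admissible. If $V$ is $L$-admissible, then its $L$-finite and $K$-finite vectors coincide, and $V$ is a Hilbert sum of Discrete Series of $R$ for both $R=H$ and $R=H_0$.
\end{lem}

\begin{proof}
As a representation of $R$, the space $L^2(G)$ is a multiple of $L^2(R)$. So every irreducible $R$-subrepresentation of $V$ is a Discrete Series, and the first claim follows from Lemma~\ref{lem:types} a).

Let $V$ be $L$-admissible and let $\delta$ be an $L$-type. The $K$-finite vectors in $V[\delta]$ are dense in this finite dimensional space, so they fill it. This gives the second claim.

Finally, suppose $\delta$ occurs in a closed $R$-invariant subspace. Among the closed invariant subspaces $X$ of it, choose one with $\dim X[\delta]$ positive and minimal. Then $X[\delta]$ generates an irreducible subrepresentation. By Zorn's lemma, $V$ is a Hilbert sum of irreducible representations.
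\end{proof}

\section{Duality Theorem, the explicit isomorphism}\label{sec:duality}

\subsection{Statement of the result}
We assume that $V$ is $L$-admissible and recall the objects introduced in \cite{OV}.

\subsubsection{}
The subspace $\cL\subset V$ is the linear span of the lowest $L$-types of all irreducible $H$-subrepresentations of $V$. The subspace $\cU(\fh_0)W$ is the $\fh_0$-module generated by $W$, and $\Cl(\cU(\fh_0)W)$ is its closure.

\subsubsection{}
Write $W=Z_1\oplus\dots\oplus Z_r$ as an orthogonal sum of irreducible $L$-modules $(\zeta_i,Z_i)$, with repetitions allowed. We shall prove that each $\zeta_i$ is the lowest $L$-type of a Discrete Series of $H_0$. Put
\[
\mathbf H^2(H_0,\tau)=\bigoplus_{i=1}^r H^2(H_0,\zeta_i)\ \subset\ L^2(H_0\times_\tau W).
\]
This space does not depend on the decomposition, since its part with values in an isotypic component of $W$ is a Casimir eigenspace. For $f\in V$, let $r_0(f)$ be the restriction of the function $f$ to $H_0$.

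\subsubsection{}
Let $V_\mu^H=H^2(H,\zeta)$ be a Discrete Series of $H$ with lowest $L$-type $(\zeta,Z)$. A continuous $H$-map $T:V_\mu^H\to V$ has a kernel $K_T:H\times G\to\Hom(Z,W)$. It is defined by the conditions $K_T(\cdot,y)^\star w\in V_\mu^H$ and
\begin{equation}\label{eq:kernel}
\bigl((Tf)(y),w\bigr)=\int_H\bigl(f(h),K_T(h,y)^\star w\bigr)\,dh
\end{equation}
for $f\in V_\mu^H$, $y\in G$ and $w\in W$.

\begin{thm}[{\O}rsted--Vargas]\label{thm:main}
Suppose that $\pi_\lambda$ is $H$-admissible.

{\rm i)} The map $r_0$ restricts to an $H_0$-isomorphism of $\Cl(\cU(\fh_0)W)$ onto $\mathbf H^2(H_0,\tau)$.

{\rm ii)} Let $V_\mu^H$ be any Discrete Series of $H$, with lowest $L$-type $Z$. Then $\cL[Z]=V[V_\mu^H][Z]$, and there exist $L$-isomorphisms
\[
D:\cL[Z]\longrightarrow(\cU(\fh_0)W)[Z].
\]
For each such $D$, the formula $r_0^D(T)(z)=r_0\bigl(D(K_T(e,\cdot)z)\bigr)$ defines a linear isomorphism
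\[
r_0^D:\Hom_H(V_\mu^H,V)\longrightarrow\Hom_L\bigl(Z,\mathbf H^2(H_0,\tau)\bigr).
\]
\end{thm}

The substance of the theorem is the next statement, which we prove in Section~\ref{sec:proof}.

\begin{prop}\label{prop:main}
Suppose that $\pi_\lambda$ is $L$-admissible.

{\rm a)} There are mutually orthogonal Discrete Series $N_1,\dots,N_r\subset V$ of $H_0$ whose lowest $L$-types $Z_i$ satisfy $W=Z_1\oplus\dots\oplus Z_r$. Hence $\cU(\fh_0)W$ is the space of $L$-finite vectors in $N_1\oplus\dots\oplus N_r$.

{\rm b)} The $L$-modules $\cL$ and $\cU(\fh_0)W$ are equivalent.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}}
The proposition applies by Lemma~\ref{lem:adm}.

i) Let $f\in N_i$ and $h\in H_0$. The vector $h^{-1}f$ lies in $N_i$, so it is orthogonal to $Z_j$ for $j\ne i$. By~\ref{sub:real},
\[
r_0(f)(h)=c_0\,P_W(h^{-1}f)=c_0\,P_{Z_i}(h^{-1}f).
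\]
Up to the factor $c_0$, this is the map \eqref{eq:coef} for $N_i$. So $r_0$ maps $N_i$ isomorphically onto $H^2(H_0,\zeta_i)$, and summing over $i$ gives i). The same formula shows that $r_0$ vanishes on the orthogonal complement of $\bigoplus N_i$.

ii) A Discrete Series is determined by its lowest type, by Lemma~\ref{lem:types} b). Hence $\cL[Z]=V[V_\mu^H][Z]$. Part b) of the proposition gives the existence of $D$.

Taking $f=k_z$ in \eqref{eq:kernel} gives $K_T(e,\cdot)z=T(k_z)$. So $r_0^D$ is the composite
\begin{multline*}
\Hom_H(V_\mu^H,V)\longrightarrow\Hom_L(Z,\cL)\\
\xrightarrow{\ D\ }\Hom_L\bigl(Z,\cU(\fh_0)W\bigr)\xrightarrow{\ r_0\ }\Hom_L\bigl(Z,\mathbf H^2(H_0,\tau)\bigr),
\end{multline*}
where the first arrow restricts $T$ to the lowest type of $V_\mu^H$. That arrow is injective because $V_\mu^H$ is irreducible. Its source and target both have dimension equal to the multiplicity of $V_\mu^H$ in $V$, so it is bijective. The second arrow is bijective by the choice of $D$, and the third by i) and part a) of the proposition. \qed

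\subsection{Earlier work and sources of the argument}
Theorem~\ref{thm:main} and Proposition~\ref{prop:main} are due to {\O}rsted and Vargas \cite{OV}, and the multiplicity identity behind them is due to Vargas \cite{Va}. We use none of their results.

\subsubsection{Branching laws}
The decomposition in Theorem~\ref{thm:branch} below is also known. For holomorphic representations it goes back to Jakobsen and Vergne \cite{JV}. For the general case see Gross and Wallach \cite{GW} and Oshima \cite{Os}, who treats derived functor modules by means of $\mathcal D$-modules. Kitagawa \cite{Ki} obtains such laws by applying Zuckerman functors to generalized Verma modules for quasi-abelian parabolic subalgebras. His results on the good range are the closest analogue of Lemma~\ref{lem:pos}. Here the branching law comes from counting $L$-types, and the count that proves it also gives the duality.

\subsubsection{The individual steps}
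Lemma~\ref{lem:types} is standard, and Paradan \cite{Pa} also studies sums of Discrete Series through their restriction to a maximal compact subgroup. Lemma~\ref{lem:adm} is found in \cite{Ko1,Ko3,DV}.

Lemma~\ref{lem:x} is a form of the necessary condition for admissibility in \cite{Ko3,DV}; see also \cite[Theorem 2.8]{KO}. Its proof is Kobayashi's argument with associated varieties, applied to a single Casimir element. Lemma~\ref{lem:blattner} follows Hecht and Schmid \cite[(4.31)]{HS}. Versions of it for particular families appear in \cite{GW0,OW,OV}.

The bound on the depth in Lemma~\ref{lem:depth} is read from the tables in \cite{OV}. The contribution of this note is to prove that bound directly, and to use it to treat $G$, $H$ and $H_0$ by one formula.

\section{Duality Theorem, proof of the equivalence of \texorpdfstring{$L$}{L}-modules}\label{sec:proof}

In this section $V$ is $L$-admissible, and we prove Proposition~\ref{prop:main}.

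\subsection{Reduction to irreducible pairs}\label{sub:red}
Write $\fg$ as the sum of its minimal real $\sigma$-stable ideals, and let $G_1,\dots,G_n$ be the corresponding analytic subgroups. Their product is a finite cover of $G$, and $K,H,H_0,L$ are the images of the products of the analogous subgroups of the $G_i$. On this cover, $\pi_\lambda$ is an outer tensor product of Discrete Series $\pi_i$, each admissible for $L\cap G_i$.

Discrete Series of a product group, and their lowest types, are tensor products. So $W$, $\cL$ and $\cU(\fh_0)W$ are the tensor products of the corresponding spaces for the $\pi_i$. Proposition~\ref{prop:main} for the $\pi_i$ therefore implies it for $\pi_\lambda$, and we may assume $n=1$. Then:
\begin{quote}
$(*)$ If $\fe\ne0$ is a real subspace of $\fp$ stable under $\fk$ and $\sigma$, then $\fg=\fe+[\fe,\fe]$.
\end{quote}
To see this, let $\fe'$ be the orthogonal complement of $\fe$ in $\fp$. We have $\kappa([\fe,\fe'],\fk)=\kappa(\fe,[\fe',\fk])=0$, so $[\fe,\fe']=0$. Hence $\fe+[\fe,\fe]$ is a real $\sigma$-stable ideal.

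Suppose $\fs=0$. Then $(*)$ shows that $\fh\cap\fp$ is $\fp$ or $0$, so $(H,H_0)$ is $(G,K)$ or $(K,G)$. In the first case $\cL$ and $\cU(\fh_0)W$ both equal $W$. In the second they both equal the space of $K$-finite vectors. The proposition holds in both cases with $r=1$. \emph{From now on $\fs\ne0$.}

\subsection{The grading}
Let $x$ be the element of the Cartan subalgebra on which the compact simple roots of $\Psi_\lambda$ take the value $0$ and the noncompact simple roots take the value $1$. Let $\fg(j)$ be the $j$-eigenspace of $\ad x$. Then $\fk$ is the sum of the $\fg(j)$ with $j$ even, and $\fp$ is the sum of those with $j$ odd. The conjugate of $\fg(j)$ is $\fg(-j)$. As for any grading defined by a set of simple roots,
\begin{equation}\label{eq:gen}
\fg(j+1)=[\fg(1),\fg(j)]\qquad(j\ge1).
\end{equation}

\begin{lem}\label{lem:x}
We have $x\in\fl$ and $\fs\subset\fg(0)$.
\end{lem}

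\begin{proof}
Let $\Omega$ be the Casimir element of $\fh$ with respect to $\kappa$. It preserves each $L$-isotypic component of $V$, and these are finite dimensional. So some nonconstant polynomial in $\Omega$ annihilates $W$. The principal symbol of $\Omega$ is the quadratic form
\[
X\longmapsto\tfrac12\bigl(\kappa(X,X)+\kappa(X,\sigma X)\bigr).
\]
By~\ref{sub:av}, a power of this form, and hence the form itself, vanishes on $P=\Ad(k)\fp^-$ for each $k\in K$. Now $P$ is its own $\kappa$-orthogonal in $\fp$. Thus $\kappa(X,\sigma X)=0$ on $P$. Polarization gives $\kappa(P,\sigma P)=0$, that is, $\sigma P=P$.

So the automorphism $\phi=\Ad(k)^{-1}\sigma\Ad(k)$ preserves $\fp^-$. It is real and commutes with $\theta$, hence is unitary for the inner product $-\kappa(X,\theta\overline Y)$. By \eqref{eq:gen}, $\fp^-$ generates the subalgebra $\fn=\sum_{j<0}\fg(j)$, and $\fg(-1)$ is the orthogonal complement of $[\fn,\fn]$ in $\fn$. Therefore $\phi$ preserves $\fg(-1)$ and its conjugate $\fg(1)$. It then preserves every $\fg(j)$ with $j\ne0$, and also their orthogonal complement $\fg(0)$. Hence $\phi(x)=x$.

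We have shown that $\Ad(k)x\in\fl$ for all $k\in K$. So $x\in\fl$ and, by differentiation, $[\fk,x]\subset\fl$. Since also $[\fs,x]\subset\fs$, we get $[\fs,x]=0$.
\end{proof}

Thus $\fh$, $\fh_0$ and $\fs$ are graded subspaces of $\fg$, and
\[
\fg(1)=\fa\oplus\fb,\qquad\text{where}\quad\fa=\fh(1),\quad\fb=\fh_0(1).
\]

\begin{lem}\label{lem:depth}
We have $\fg(2)\subset\fl$, $[\fa,\fb]=0$, and $\fg(j)=0$ for $|j|\ge3$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:x}, $\fs\cap\fg(2)=0$. This gives $\fg(2)\subset\fl$. It also gives
\[
[\fa,\fb]=0,\qquad[\fs,\fg(2)]=0,
\]
because both brackets lie in $\fs\cap\fg(2)$. From \eqref{eq:gen} we obtain
\[
\fg(3)=[\fa,[\fa,\fa]]+[\fb,[\fb,\fb]].
\]
Since $[\fs,\fa]\subset\fb$ and $\fs$ commutes with $[\fa,\fa]\subset\fg(2)$,
\[
[\fs,[\fa,[\fa,\fa]]]\subset[\fb,[\fa,\fa]]=0.
\]
The same holds with $\fa$ and $\fb$ exchanged. So $\fg(3)$ lies in the centralizer $\fe$ of $\fs$ in $\fp$. This space is real and stable under $\sigma$, $\fl$ and $\fs$. If it were nonzero, $(*)$ would make $\fs$ central in $\fg$, which is impossible. So $\fg(3)=0$, and \eqref{eq:gen} finishes the proof.
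\end{proof}

\subsection{Blattner's formula in depth two}
Let $R$ be one of $G,H,H_0$ and $C=R\cap K$. Then $\fr(2)=\fg(2)$, while $\fr(1)$ is $\fg(1)$, $\fa$, $\fb$ respectively. The centralizer $M_R$ of $x$ in $C$ is connected and has Lie algebra $\fr(0)$. Note that $M_H=M_{H_0}\subset M_G$.

A maximal torus of $M_R$ is a Cartan subgroup of $R$, since its Lie algebra contains $x$. Choose a positive system $\Psi_R$ containing the roots of $\fr(1)+\fr(2)$, and let $\Delta$ be its set of compact roots. For $G$ we keep $\Psi_\lambda$. The character $\det\fr(1)$ of $M_R$ has weight $2\rho_n$.

For a representation $X$ of $C$, let $X^+$ be the space of $C$-finite vectors annihilated by $\fg(2)$. If $X$ is irreducible, then $X^+$ is the irreducible $M_R$-module with the same highest weight. So in general \emph{$X^+$ generates the $C$-finite vectors of $X$, and the $M_R$-module $X^+$ determines all $C$-multiplicities in $X$}. By Lemma~\ref{lem:adm}, the space $V^+$ is the same for the three groups.

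Call a finite dimensional $M_R$-module $E$ \emph{$R$-positive} if $\nu-2\rho_n$ is $\Psi_R$-dominant for each highest weight $\nu$ of $E$. If such an $E$ is irreducible, then $\mu=\nu-2\rho_n+\rho$ is a Discrete Series parameter with $\Psi_\mu=\Psi_R$, and we put $A_R(E)=V_\mu^R$. Its lowest type has highest weight $\mu+\rho_n-\rho_c=\nu$, so
\begin{equation}\label{eq:low}
Z_\mu^+\cong E.
\end{equation}
For reducible $E$, we define $A_R(E)$ by taking the direct sum over the constituents.

\begin{lem}\label{lem:blattner}
If $E$ is $R$-positive, then $A_R(E)^+\cong E\otimes S(\fr(1))$ as $M_R$-modules.
\end{lem}

\begin{proof}
We may assume $E$ irreducible, with highest weight $\nu$. Let $\alpha$ be a root of $\fr(2)$. If $\beta$ is a root of $\fr(1)$, then $\alpha+\beta$ is not a root, so $(\alpha,\beta)\ge0$. As $\nu$ is $\Delta$-dominant,
\begin{equation}\label{eq:ineq}
(\nu+B,\alpha)\ge0\quad\text{for every sum $B$ of roots of }\fr(1).
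\end{equation}
The highest weights of $E\otimes S(\fr(1))$ have the form $\nu+B$, so they are all $\Delta$-dominant. It therefore suffices to compare the multiplicities of a $\Delta$-dominant highest weight $\xi$ on the two sides.

By \eqref{eq:blattner}, the multiplicity on the left is
\[
\sum_{w\in\cW_C}\epsilon(w)\,Q\bigl(w(\xi+\rho_c)-\rho_c-\nu\bigr),
\]
and $Q$ is the weight multiplicity function of $S(\fr(1))$. Suppose the term of $w$ is nonzero. Then $w(\xi+\rho_c)=\nu+B+\rho_c$, so \eqref{eq:ineq} gives $w^{-1}\alpha\in\Delta$ for every root $\alpha$ of $\fr(2)$. Equivalently, no root in $w\Delta$ is negative on $x$. Thus both $x$ and $w^{-1}x$ are $\Delta$-dominant. It follows that $w$ fixes $x$, so $w\in\cW_{M_R}$.

For such $w$ we may replace $\rho_c$ by the half sum of the positive roots of $M_R$, since the difference is $\cW_{M_R}$-invariant. By Weyl's character formula for $E$, the resulting sum over $\cW_{M_R}$ is the multiplicity of $\xi$ in $E\otimes S(\fr(1))$.
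\end{proof}

\subsection{The branching law}
Put $F=W^+$. This is the irreducible $M_G$-module with highest weight $(\lambda-\rho)+2\rho_n$. Since $G$ is a matrix group, $\lambda-\rho$ is a dominant integral weight of $\fg$. Thus $F$ is $G$-positive and $V\cong A_G(F)$.

\begin{lem}\label{lem:pos}
For every $m\ge0$, the module $F\otimes S^m(\fb)$ is $H$-positive, and $F\otimes S^m(\fa)$ is $H_0$-positive.
\end{lem}

\begin{proof}
Let $Y$ be the irreducible finite dimensional $\fg$-module with highest weight $\lambda-\rho$. Let $Y_0$ be its subspace annihilated by $\fg(1)+\fg(2)$. Comparing highest weights gives $F\cong Y_0\otimes\det\fg(1)$ as $\fg(0)$-modules. With $d=\dim\fb$, we obtain an embedding of $\fh(0)$-modules
\begin{align*}
F\otimes S^m(\fb)\otimes(\det\fa)^{-1}&\cong Y_0\otimes\textstyle\bigwedge^d\fb\otimes S^m(\fb)\\
&\subset Y\otimes\textstyle\bigwedge^d\fg\otimes S^m(\fg).
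\end{align*}
By Lemma~\ref{lem:depth}, $\fh(1)+\fh(2)=\fa+\fg(2)$ commutes with $\fb$, so it annihilates the image. A highest weight vector for $\fh(0)$ in the image is therefore a highest weight vector for $\fh$ in a finite dimensional $\fh$-module. Its weight is then $\Psi_H$-dominant, which is the first claim. The second follows on replacing $\sigma$ by $\sigma\theta$.
\end{proof}

\begin{thm}\label{thm:branch}
Under the assumptions made in~\ref{sub:red}, there are unitary equivalences
\[
\res_H V\cong\bigoplus_{m\ge0}A_H\bigl(F\otimes S^m(\fb)\bigr),\qquad
\res_{H_0}V\cong\bigoplus_{m\ge0}A_{H_0}\bigl(F\otimes S^m(\fa)\bigr).
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:blattner} first to $G$ and then to $H$. As $M_H$-modules,
\begin{align*}
V^+\cong F\otimes S(\fa\oplus\fb)&\cong\bigoplus_{m\ge0}\bigl(F\otimes S^m(\fb)\bigr)\otimes S(\fa)\\
&\cong\bigoplus_{m\ge0}A_H\bigl(F\otimes S^m(\fb)\bigr)^+.
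\end{align*}
So the two sides of the first formula have the same finite $L$-multiplicities. By Lemma~\ref{lem:adm}, both are Hilbert sums of Discrete Series of $H$. By Lemma~\ref{lem:types} c), they are equivalent. The second formula is proved in the same way.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:main}}
a) Let $N_1\oplus\dots\oplus N_r\subset V$ be the summand $A_{H_0}(F)$ in Theorem~\ref{thm:branch}, written as an orthogonal sum of Discrete Series. Let $W'=Z_1\oplus\dots\oplus Z_r$ be the sum of their lowest $L$-types. By \eqref{eq:low}, $(W')^+\cong F$ as $M_{H_0}$-modules.

The element $x$ is central in $\fg(0)$, so it acts on $F$ by a scalar $t$. It acts on $F\otimes S^m(\fg(1))$ by $t+m$. By Lemma~\ref{lem:blattner} for $G$, the $t$-eigenspace of $x$ in $V^+$ has dimension $\dim F$. This eigenspace contains both $W^+$ and $(W')^+$, and each of them has that dimension. So $W^+=(W')^+$, and the $L$-modules they generate are equal: $W=W'$. Finally, the $L$-finite vectors of $N_i$ form an irreducible $(\fh_0,L)$-module, which must be $\cU(\fh_0)Z_i$.

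b) The first formula of Theorem~\ref{thm:branch} and \eqref{eq:low} give
\[
\cL^+\cong F\otimes S(\fb).
\]
Part a) and Lemma~\ref{lem:blattner} for $H_0$ give
\[
\bigl(\cU(\fh_0)W\bigr)^+\cong A_{H_0}(F)^+\cong F\otimes S(\fb).
\]
Hence $\cL$ and $\cU(\fh_0)W$ are equivalent $L$-modules. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}. \qed

\begin{rmk}
The argument does not distinguish holomorphic from non-holomorphic representations; the former have $\fg(2)=0$. It does not require $H$ and $G$ to have the same rank, and it covers the tensor product pairs $(G'\times G',\operatorname{diag}G')$.
\end{rmk}

\section{Examples}\label{sec:ex}

We apply Theorem~\ref{thm:branch} to two restrictions that are known to be admissible \cite[Section 5]{OV}. A highest weight $\nu$ of $F\otimes S(\fb)$ contributes the parameter $\mu=\nu+\rho_c-\rho_n$, where the half sums are those of $H$.

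\subsection{Quaternionic representations of $Sp(1,d)$}
Let $H=Sp(1,k)\times Sp(d-k)$ with $1\le k<d$. The noncompact roots of $G$ are $\pm\delta\pm\epsilon_j$. Take $\lambda=n\delta+\rho_{Sp(d)}$ with $n>d$. Then $\delta(x)=1$ and $\epsilon_j(x)=0$, and $F$ is the character $(n+d-1)\delta$.

The roots of $\fb$ are $\delta\pm\epsilon_j$ with $j>k$, and $S^m(\fb)$ is irreducible with highest weight $m(\delta+\epsilon_{k+1})$. So the restriction is multiplicity free, with parameters
\[
(n+d+m-k)\delta+m\epsilon_{k+1}+\rho_{Sp(k)}+\rho_{Sp(d-k)},\qquad m\ge0.
\]
This agrees with Explicit example I of \cite{OV}.

\subsection{A pair of unequal rank}
Let $G=SO_0(2n,2)$ and $H=SO_0(2n,1)$ with $n\ge2$. Take $\lambda=\sum\lambda_i\epsilon_i+\lambda_0\delta$ with $\lambda_1>\dots>\lambda_n>|\lambda_0|$. Then $\epsilon_i(x)=1$ and $\delta(x)=0$. Thus $M_H=U(n)$ and $\fa\cong\fb\cong\mathbb C^n$.

The restriction of $F$ to $U(n)$ is irreducible, with highest weight $(\lambda_i+1-n+i)_i$. By Pieri's rule, the restriction of $\pi_\lambda$ is multiplicity free, and its parameters are the $\mu$ with
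\[
\mu_1>\lambda_1>\mu_2>\dots>\mu_n>\lambda_n,\qquad\mu_i-\lambda_i\in\tfrac12+\mathbb Z.
\]

\section{List of symbols}

\noindent
$H_0$, $L$, $\fs$, $\kappa$, $V_\mu^R$, $Z_\mu$, $H^2(R,\zeta)$, $(\tau,W)$, $V$, $\fp^-$: Section~\ref{sec:prelim}.\\
$\cL$, $\cU(\fh_0)W$, $\mathbf H^2(H_0,\tau)$, $r_0$, $K_T$, $r_0^D$: Section~\ref{sec:duality}.\\
$x$, $\fg(j)$, $\fa$, $\fb$, $M_R$, $X^+$, $A_R(E)$, $F$: Section~\ref{sec:proof}.\\
$S(X)$, $S^m(X)$: the symmetric algebra and the $m$-th symmetric power.

\end{document}
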